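\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,bm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bo}{{\bm\omega}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the transience criterion for multidimensional
branching random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
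We give an elementary proof of \textsc{M\"uller}'s theorem that a branching
random walk in an iid random environment on $\Z^d$ is transient under
\emph{Condition L} of \textsc{Comets and Popov} and strongly recurrent
otherwise. When the condition fails, the function $e^{-\delta|x|^2}$ tells us
how to choose the environment in a ball so that the population can survive
inside it. The same construction yields the minimax form of the criterion.
Neither uniform ellipticity nor a moment assumption is needed.
\end{abstract}

\section{Introduction}

In a branching random walk in random environment (BRWRE) every site of $\Z^d$
carries a reproduction law. These laws are drawn independently and then kept
fixed. In each time step a particle is replaced by at least one child, and the
law at its site governs both the number and the positions of the children. The
process is \emph{transient} if it almost surely occupies its starting point
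only finitely often, and \emph{strongly recurrent} if it almost surely does so
infinitely often.

\textsc{Comets and Popov} \cite{CP} showed that one of these two cases holds
for almost all environments. They also showed that transience follows from
\emph{Condition L}, which asks for an exponential function that is
superharmonic for all laws in the support of the environment. \textsc{M\"uller}
proved the converse, first for independent branching and movement \cite{M06}
and then in general \cite[Theorem 3.2]{M}. The proof in \cite{M} characterizes
transience by the spectral radius of the first moment matrix. It identifies
this radius by finite approximation, dynamic programming, a large deviation
formula and Sion's minimax theorem, following the treatment of a single walker
by \textsc{Varadhan} \cite{V}. For strong recurrence it refers to \cite{CP} and
\cite{M06}. More recently \textsc{Drewitz, Ram\'irez, Saglietti and Zheng}
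\cite{DRSZ} approached Varadhan's value, for a single nearest neighbor walker,
by periodic environments made of parallel strips.

Our proof replaces the spectral analysis by one observation. If Condition L
fails, then every exponential $e^{\ip{\theta}{\cdot}}$ is strictly subharmonic
for some law in the support, with a margin that is uniform in $\theta$. Near a
site $x$, the Gaussian $e^{-\delta|\cdot|^2}$ is almost a multiple of the
exponential with $\theta=-2\delta x$. So we put at $x$ a law that suits this
$\theta$, and the Gaussian becomes subharmonic. Far from the origin a single
inward step already suffices, so the Gaussian can be cut off outside a ball.

The paper has two parts. Section \ref{sec:bmc} proves three standard facts
about a fixed environment. Section \ref{sec:brwre} turns to the random
environment and proves the criterion, Theorem \ref{thm:main}. Apart from
Fatou's lemma and Jensen's inequality, we use only martingale convergence
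(with L\'evy's zero-one law and the conditional Borel--Cantelli lemma) and the
existence of a stationary distribution for a finite stochastic matrix.

Several ideas are borrowed. Finite pieces of environment that sustain a
population are the \emph{recurrent seeds} of \cite{CP}, and the idea that the
process keeps running into fresh seeds comes from there too. The
supermartingale method for transience is that of \textsc{Menshikov and Volkov}
\cite{MV}, and Lemma \ref{lem:all} is essentially in \textsc{Benjamini and
Peres} \cite{BP}. Traps that push a walker inward are familiar from
\textsc{Zerner} \cite{Z}, and quadratic perturbations are a standard device in
maximum principle arguments, see \cite{CIL}. The use of Jensen's inequality in
Lemma \ref{lem:minimax} is modeled on \textsc{Donsker and Varadhan} \cite{DV}.
Our contribution is the Gaussian seed of Lemma \ref{lem:gauss}, which we have
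not found in earlier work on this problem, and the short proof it makes
possible.

\section{Three facts on general branching Markov chains}\label{sec:bmc}

Let $X$ be a countable set. In a branching Markov chain (BMC) on $X$, each
particle at $x$ is replaced, independently of everything else, by a finite
nonempty family with $v_y$ members at $y$. The vector $v=(v_y)_{y\in X}$ has
law $\omega_x$. We put
$$m(x,y):=\sum_v\omega_x(v)v_y\in[0,\infty]$$
and call $M=(m(x,y))$ \emph{irreducible} if any site can be reached from any
other by steps with $m>0$. Write $\P_x$ for the law of the process started with
one particle at $x$, and $\F_n$ for the $\sigma$-field generated by the
positions and the genealogy of the generations $0,\dots,n$.

\begin{defn}
Let $\alpha(x):=\P_x(x\text{ is occupied at infinitely many times})$. The BMC is
\emph{transient} if $\alpha\equiv0$ and \emph{strongly recurrent} if
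$\alpha\equiv1$.
\end{defn}

All generations are finite, so counting visits with multiplicity, as in
\cite{M}, gives the same $\alpha$. Throughout, $A$ denotes the event that
\emph{some} site is occupied at infinitely many times.

\begin{lem}\label{lem:all}
If $M$ is irreducible, then almost surely on $A$ every site is occupied at
infinitely many times. In particular $\alpha(x)=\P_x(A)$.
\end{lem}

\begin{proof}
Suppose $m(y,z)>0$. Whenever $y$ is occupied at time $n$, the probability given
$\F_n$ that $z$ is occupied at time $n+1$ is at least $\omega_y(v_z\geq1)>0$. By
the conditional Borel--Cantelli lemma, $z$ is almost surely occupied infinitely
often on the event that $y$ is. Now use irreducibility.
\end{proof}

\begin{lem}\label{lem:super}
If $M$ is irreducible and $Mf\leq f$ for some unbounded
$f:X\to(0,\infty)$, then the BMC is transient.
\end{lem}

\begin{proof}
Let $W_n$ be the sum of $f$ over the positions of the particles in generation
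$n$. This is a nonnegative supermartingale, so $\sup_nW_n<\infty$ almost surely.
Almost surely on $A$ every site is visited, and then $\sup_nW_n\geq\sup f=\infty$.
Hence $\P_x(A)=0$.
\end{proof}

Given a finite set $B\subset X$ and a starting point in $B$, delete every
particle born outside $B$, together with its descendants. We say that the
process \emph{survives in $B$} if particles remain in every generation. This
event is contained in $A$, and its probability depends only on
$(\omega_x)_{x\in B}$. The next lemma is the usual generating function argument
for multi-type Galton--Watson processes.

\begin{lem}\label{lem:sub}
Let $B$ be finite and let $g:B\to(0,\infty)$ satisfy
$\sum_{y\in B}m(x,y)g(y)>g(x)$ for all $x\in B$. Then, from every starting
point in $B$, the process survives in $B$ with positive probability.
\end{lem}

\begin{proof}
For $q\in[0,1]^B$ and $x\in B$ put
$G_x(q):=\sum_v\omega_x(v)\prod_{y\in B}q(y)^{v_y}$. By Fatou's lemma,
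$$\liminf_{t\downarrow0}\frac{1-G_x(1-tg)}{t}\geq\sum_{y\in B}m(x,y)g(y)>g(x).$$
So we can fix $0<t<1/\max g$ with $G_x(1-tg)\leq1-tg(x)$ for all $x\in B$. Let
$q_n(x)$ be the $\P_x$-probability that no particle remains in generation $n$.
Then $q_0=0$ and $q_{n+1}(x)=G_x(q_n)$. As $G_x$ is increasing, induction gives
$q_n\leq1-tg$ for all $n$. The survival probability is therefore at least
$tg(x)$.
\end{proof}

\section{Random environments on $\Z^d$}\label{sec:brwre}

\subsection{The model}

Fix a finite set $\U\subset\Z^d$ of steps. Let $\V$ be the set of nonzero
vectors $v=(v_s)_{s\in\U}$ of nonnegative integers, and $\M$ the set of
probability measures on $\V$, with the topology of pointwise convergence. For
$\sigma\in\M$ put
$$m_\sigma(s):=\sum_{v\in\V}\sigma(v)v_s\in[0,\infty]\quad(s\in\U),
\qquad m_\sigma(s):=0\quad(s\notin\U).$$
The map $\sigma\mapsto m_\sigma(s)$ is lower semicontinuous, being a supremum of
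finite sums.

Let $Q$ be a probability measure on $\M$ with support $\K$. Thus $Q(\K)=1$, and
every open set that meets $\K$ has positive measure. We write $\hat\K$ for the
convex hull of the mean vectors $m_\sigma$, $\sigma\in\K$.

The environment $\bo=(\omega_x)_{x\in\Z^d}$ has law $\Theta:=Q^{\otimes\Z^d}$.
Given $\bo$, a particle at $x$ draws $v$ from $\omega_x$ and is replaced by
$v_s$ particles at $x+s$, $s\in\U$. This is a BMC with first moments
$M_\bo=(m_{\omega_x}(y-x))_{x,y}$. Its law is denoted by $\P_{\bo,x}$, and
$\PP_x:=\int\P_{\bo,x}\,\Theta(d\bo)$ is the averaged law. We assume:
\begin{itemize}
\item[(I)] $M_\bo$ is irreducible for $\Theta$-a.a.\ $\bo$.
\item[(B)] $Q\{\sigma:\sum_sm_\sigma(s)>1\}>0$, that is, there is some branching.
\end{itemize}

\begin{rem}
Assumption (I) is weaker than the uniform ellipticity imposed in \cite{M} to
ensure irreducibility. Assumption (B) is the standing Condition B of \cite{CP}.
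It is not listed in the arXiv version of \cite{M}, but it is needed there as
well: simple random walk on $\Z$ without branching satisfies \eqref{eq:crit}
below and is recurrent.
\end{rem}

\subsection{Seeds and strong recurrence}

\begin{defn}
Let $c>0$. A \emph{$c$-seed} consists of a finite nonempty set $B\subset\Z^d$, a
function $g:B\to(0,\infty)$ and laws $\sigma_x\in\K$, $x\in B$, such that
\begin{equation}\label{eq:seed}
\sum_{y\in B}m_{\sigma_x}(y-x)\,g(y)>c\,g(x)\qquad\text{for all }x\in B.
\end{equation}
\end{defn}

For each $x$, inequality \eqref{eq:seed} is an open condition on $\sigma_x$, by
lower semicontinuity. Since the environment is iid, it follows that
\begin{equation}\label{eq:pos}
\Theta\bigl(\text{\eqref{eq:seed} holds with $\omega_x$ in place of
$\sigma_x$}\bigr)>0.
\end{equation}

\begin{prop}\label{prop:rec}
If a $1$-seed exists, then the BRWRE is strongly recurrent for
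$\Theta$-a.a.\ $\bo$.
\end{prop}

\begin{proof}
By \eqref{eq:pos} and Lemma \ref{lem:sub},
$$p:=\min_{b\in B}\PP_b(\text{the process survives in }B)>0.$$
Fix a starting point $x$ and work under $\PP_x$. The $\P_{\bo,x}$-probability of
a given history up to time $n$ involves only the laws at sites occupied before
time $n$. Hence, given $\F_n$, the laws at all other sites are still iid with
distribution $Q$.

Call $n\geq1$ a \emph{record time} if generation $n$ has a particle at a site $z$
whose Euclidean norm exceeds that of every site occupied before time $n$. At
such a time choose $b\in B$ minimizing $\ip{z}{b}$, and put $B':=B+z-b$. Then
$z\in B'$. Every $y\in B'$ satisfies $\ip{z}{y}\geq|z|^2$, hence $|y|\geq|z|$, so
no site of $B'$ was occupied before time $n$. By translation invariance, the
progeny of the particle at $z$ survives in $B'$ with conditional probability at
least $p$. Thus
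$$\PP_x(A\mid\F_n)\geq p\qquad\text{on the event that $n$ is a record time}.$$

The population never dies out. So on $A^c$ it visits infinitely many sites, and
there are infinitely many record times. On the other hand, L\'evy's zero-one law
gives $\PP_x(A\mid\F_n)\to0$ almost surely on $A^c$. Therefore $\PP_x(A)=1$. It
follows that for $\Theta$-a.a.\ $\bo$ we have $\P_{\bo,x}(A)=1$ for all $x$, and
Lemma \ref{lem:all} completes the proof.
\end{proof}

\subsection{The criterion and the Gaussian seed}

For a mean vector $m$ and $\theta\in\R^d$ put
$$\varphi_m(\theta):=\sum_{s\in\U}e^{\ip{\theta}{s}}m(s),\qquad
\Phi(\theta):=\sup_{\sigma\in\K}\varphi_{m_\sigma}(\theta).$$
\emph{Condition L} of \cite{CP} says that $\Phi(\theta)\leq1$ for some
$\theta\in\R^d$.

\begin{thm}[\textsc{M\"uller} \cite{M}]\label{thm:main}
Assume \textup{(I)} and \textup{(B)}. If
\begin{equation}\label{eq:crit}
\sup_{m\in\hat\K}\ \inf_{\theta\in\R^d}\ \sum_{s\in\U}e^{\ip{\theta}{s}}m(s)\leq1,
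\end{equation}
then the BRWRE is transient for $\Theta$-a.a.\ $\bo$. If \eqref{eq:crit} fails,
it is strongly recurrent for $\Theta$-a.a.\ $\bo$. Moreover, \eqref{eq:crit} is
equivalent to Condition L.
\end{thm}

We first note that steps are available in every direction. Let $S$ be the set of
$s\in\U$ with $m_\sigma(s)>0$ for some $\sigma\in\K$. For every unit vector $u$
we have $\max_{s\in S}\ip{u}{s}>0$, because by (I) the half-space
$\{\ip{u}{\cdot}>0\}$ can be reached from the origin. Since the unit sphere is
compact and $S$ is finite, there are $\eps,\kappa>0$ such that
\begin{equation}\label{eq:step}
\text{for each $\theta\in\R^d$ there are $s\in\U$, $\sigma\in\K$ with }
\ip{\theta}{s}\geq\kappa|\theta|,\ \ m_\sigma(s)\geq\eps.
\end{equation}
In particular $\Phi(\theta)\geq\eps e^{\kappa|\theta|}$. As $\Phi$ is lower
semicontinuous, it attains its minimum
$$\lambda:=\min_{\theta\in\R^d}\Phi(\theta)\in(0,\infty].$$
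So Condition L is the statement $\lambda\leq1$. The following lemma is the main
step.

\begin{lem}\label{lem:gauss}
For every $0<c<\lambda$ there is a $c$-seed.
\end{lem}

\begin{proof}
Let $\ell:=\max_{s\in\U}|s|$ and choose $\delta>0$ with
$e^{-\delta\ell^2}\lambda>c$. Put $g(x):=e^{-\delta|x|^2}$ and
$\theta_x:=-2\delta x$. Expanding the square gives
\begin{equation}\label{eq:ratio}
\frac{g(x+s)}{g(x)}\geq e^{-\delta\ell^2}e^{\ip{\theta_x}{s}}
\qquad(x\in\Z^d,\ s\in\U).
\end{equation}
Choose $r>0$ so large that $e^{2\delta\kappa r-\delta\ell^2}>\max\{1,c/\eps\}$,
and let $B:=\{x\in\Z^d:|x|\leq r+\ell\}$. We now choose $\sigma_x$ for $x\in B$.

If $|x|\leq r$, then $x+\U\subset B$, and by \eqref{eq:ratio}
$$\sup_{\sigma\in\K}\ \sum_{y\in B}m_\sigma(y-x)\frac{g(y)}{g(x)}
\geq e^{-\delta\ell^2}\Phi(\theta_x)\geq e^{-\delta\ell^2}\lambda>c.$$
So some $\sigma_x\in\K$ satisfies \eqref{eq:seed}.

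If $|x|>r$, take $s$ and $\sigma_x$ from \eqref{eq:step} with $\theta=\theta_x$.
By \eqref{eq:ratio} and the choice of $r$ we have
$g(x+s)/g(x)>\max\{1,c/\eps\}$. The first bound gives $|x+s|<|x|$, so
$x+s\in B$. The second shows that the term $y=x+s$ in \eqref{eq:seed} alone
exceeds $c\,g(x)$.
\end{proof}

To pass from Condition L to \eqref{eq:crit} we average the laws in the seed.

\begin{lem}\label{lem:minimax}
We have $\sup_{m\in\hat\K}\inf_{\theta}\varphi_m(\theta)=\lambda$.
\end{lem}

\begin{proof}
Since $\varphi_m\leq\Phi$ for $m\in\hat\K$, the left side is at most $\lambda$.
If some $m_\sigma$ with $\sigma\in\K$ has an infinite entry, both sides are
infinite. Otherwise let $0<c<\lambda$ and take a $c$-seed. By \eqref{eq:seed}
there are numbers $c_x>c$ such that
$$P(x,y):=\frac{m_{\sigma_x}(y-x)\,g(y)}{c_x\,g(x)},\qquad x,y\in B,$$
is a stochastic matrix. Let $\pi$ be a stationary distribution of $P$, and put
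$m:=\sum_x\pi(x)m_{\sigma_x}\in\hat\K$. Given $\theta$, write
$h(x):=\ip{\theta}{x}-\log g(x)$. Keeping only the steps that stay in $B$ and
applying Jensen's inequality, we get
\begin{align*}
\varphi_m(\theta)&\geq c\sum_{x,y\in B}\pi(x)P(x,y)\,e^{h(y)-h(x)}\\
&\geq c\,\exp\Bigl(\sum_{x,y\in B}\pi(x)P(x,y)\bigl(h(y)-h(x)\bigr)\Bigr)=c,
\end{align*}
where the last sum vanishes by stationarity. Now let $c\uparrow\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:minimax}, both \eqref{eq:crit} and Condition L say that
$\lambda\leq1$.

Suppose $\lambda\leq1$ and choose $\theta$ with $\Phi(\theta)\leq1$. By (B) we
have $\Phi(0)>1$, so $\theta\neq0$ and $f(x):=e^{\ip{\theta}{x}}$ is unbounded.
Almost surely all $\omega_x$ lie in $\K$, and then
$M_\bo f\leq\Phi(\theta)f\leq f$. Lemma \ref{lem:super} gives transience.

Suppose $\lambda>1$. Then Lemma \ref{lem:gauss} provides a $1$-seed, and
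Proposition \ref{prop:rec} gives strong recurrence.
\end{proof}

\begin{rem}
The proof does not use the spectral radius
$\rho(M_\bo)=\limsup_n m_\bo^{(n)}(x,y)^{1/n}$, where $m_\bo^{(n)}$ denotes the
entries of $M_\bo^n$ and, by irreducibility, the choice of $x,y$ is immaterial.
It does, however, recover the formula $\rho(M_\bo)=\lambda$ a.s.\ of
\cite[Lemma 3.5]{M}. Iterating $M_\bo f\leq\Phi(\theta)f$ for
$f=e^{\ip{\theta}{\cdot}}$ gives $m_\bo^{(n)}(0,0)\leq\Phi(\theta)^n$, so
$\rho(M_\bo)\leq\lambda$. Conversely, let $0<c<\lambda$ and take a $c$-seed. By
\eqref{eq:pos} and independence, the environment almost surely satisfies
\eqref{eq:seed} on some translate $z+B$. Iterating that inequality gives
$\sum_{y\in B}m_\bo^{(n)}(z+x,z+y)g(y)\geq c^ng(x)$ for $x\in B$, so
$\rho(M_\bo)\geq c$.
\end{rem}

\end{document}
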